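# The Detection Threshold of the Gravitational-Wave Background due to Core Collapse to Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ringdowns of black holes born in stellar core collapse add up to a stochastic gravitational-wave background, whose detectability has been assessed by cross-correlation. We determine the smallest radiative efficiency $\epsilon$ that any search can detect. For a fixed population it decreases with observing time as $T^{-2/3}\ln T$, with a constant that we give exactly, whereas cross-correlation gives $T^{-1/2}$. We also prove a sharp inequality between the cross-correlation signal-to-noise ratio and the number of resolvable events. For a standard population observed for one year in white noise at the Einstein Telescope level, a $5\sigma$ detection by cross-correlation requires $\epsilon\ge1.9\times10^{-6}$. A loudest-event search achieves it at $4.4\times10^{-7}$, and no search can succeed at $10^{-7}$.

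## 1. Introduction

Gravitational waves (GWs) from sources too distant to be seen individually combine into a stochastic gravitational-wave background (SGWB). Compact binaries, neutron stars and collapsing stars should all contribute [1]. The standard search treats the background as Gaussian and cross-correlates pairs of detectors [2]. So far it has produced upper limits [3], and the Einstein Telescope (ET) will be much more sensitive [4].

The background from newly formed black holes was first computed by Ferrari et al. [5]. Crocker et al. [6] studied it in three population models, in which each black hole radiates a fraction $\epsilon$ of its mass. They found that detection requires $\epsilon\gtrsim10^{-4}$ with second-generation detectors and $\epsilon\gtrsim10^{-6}$ with ET, against a realistic range of $10^{-7}$–$10^{-6}$ [7]. Later studies added other emission mechanisms [8–10]. These forecasts rest on the mean spectrum, so they leave open whether another statistic could do better.

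Searches for intermittent backgrounds have been developed in [11–13], and Smith and Thrane [12] proposed applying them to bursts. Boybeyi et al. [14] recently gave the exact likelihood for any event rate, with a hierarchy of approximations to it. The performance of these searches is known from toy models and from simulations, mostly of binaries. Nearby events are known to matter [15–17], and De Luca et al. [18] have compared the background with the resolvable events numerically for mergers in collapsar disks. We know of no previous determination of the best sensitivity attainable for the core-collapse population.

In this paper we bound that sensitivity from both sides and show that the bounds meet for long observations. The truncation in our lower bound is adapted from work of Ingster and of Donoho and Jin on sparse mixtures of independent samples [19,20]. Here the bursts may overlap and arrive at arbitrary times. Section 2 describes the population and the data. Section 3 bounds the cross-correlation search (Search 1) by the number of resolvable events. Section 4 treats the loudest-event search (Search 2). Section 5 treats an arbitrary search (Search 3) and derives the threshold. Section 6 collects the results.

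## 2. Astrophysical Population of Bursts

Let $d\lambda(\theta)$ be the number of collapses with intrinsic parameters $\theta$ per unit mass of stars formed. It may depend on redshift unless stated otherwise. The events in a time $T$ form a Poisson process with intensity

$$d\mu=T\,\frac{R_*(z)}{1+z}\,4\pi r^2dr\,d\lambda(\theta),\qquad z\le20, \tag{1}$$

where $r$ is the comoving distance and $R_*$ the star formation rate. Arrival times are uniform, and directions and orientations are isotropic.

We write the whitened data of the network as

$$X=W+Y+\sum_i s_i. \tag{2}$$

Here $W$ is unit white noise, $s_i$ are the whitened signals, and $Y$ is any contamination independent of both. We set $Y=0$ except in the lower bound of Section 5. As usual, time is taken to be periodic and frequency sums are written as integrals. Then $\mu$ is invariant under time shifts. It is also invariant under $s\to-s$, which is a $90^\circ$ rotation of the polarization.

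An event has optimal signal-to-noise ratio $\rho=\|s\|$ and unit template $e=s/\rho$. Let $N(\rho)$ be the expected number of events louder than $\rho$. A nearby source has $\rho=wD_\theta/r$, where the orientation factor satisfies $\langle w^2\rangle=1$. At large $\rho$, therefore, $N$ approaches the Euclidean count

$$N_E(\rho)=\frac{A}{\rho^3},\qquad A=\frac{4\pi}{3}TR_0\int d\lambda\,\langle w^3\rangle D_\theta^3, \tag{3}$$

with $R_0=R_*(0)$.

The signal covariance is $C=\int s\otimes s\,d\mu$. We denote its largest eigenvalue by $c_*$ and set $d^2=\frac12{\rm tr}\,C^2$. Let $g(f)$ be the fraction of an event's $\rho^2$ per unit positive frequency. For two L-shaped detectors with equal noise spectra $S(f)$, define

$$P(f)=\frac1T\int\rho^2g(f)\,d\mu=\frac{6H_0^2\,\Omega_{\rm GW}(f)}{5\pi^2f^3S(f)}. \tag{4}$$

At frequency $f$, $C$ has diagonal entries $P/4$ and off-diagonal entries $\gamma P/4$, where $\gamma$ is the overlap reduction function. The cross-correlation signal-to-noise ratio [2] and $d$ are given by

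$${\rm SNR}^2=\frac T8\int_0^\infty\gamma^2P^2df,\qquad d^2=\frac T8\int_0^\infty(1+\gamma^2)P^2df. \tag{5}$$

Thus $d$ also counts the auto-power, which is usable if the noise is known exactly. We define the correlation time of an event as $\tau=\frac12\int g^2df$. Minkowski's inequality gives the first two of the bounds

$${\rm SNR}\le\frac12\int\rho^2\sqrt{\frac\tau T}\,d\mu,\qquad d\le\frac1{\sqrt2}\int\rho^2\sqrt{\frac\tau T}\,d\mu,\qquad c_*\le\frac12\sup P. \tag{6}$$

**Reference population.** For numerical statements we use Model 1 of [6]. Progenitors of mass $40M_\odot\le m\le100M_\odot$ follow the Salpeter function $0.1563\,m^{-2.35}$ in solar units, and leave nonspinning black holes of mass $M=\alpha m$ with $\alpha=0.5$. The moments $\lambda_j=\int(M/50M_\odot)^jd\lambda$ are

$$(\lambda_{7/2},\lambda_4,\lambda_{9/2})=(1.249,\ 1.073,\ 0.935)\times10^{-4}M_\odot^{-1}.$$

We take $H_0=68$ km/s/Mpc, $E(z)=\sqrt{0.3(1+z)^3+0.7}$, and the star formation rate based on gamma-ray bursts [6,21]:

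$$R_*(z)=\frac{0.4088\,e^{2.46(z-1.72)}}{0.34+2.46\,e^{2.80(z-1.72)}}\ M_\odot\,{\rm yr^{-1}Mpc^{-3}},$$

for which $R_0=0.01651$ in the same units. The function $k=R_*/(R_0E)$ takes the following values.

| $z$ | 0 | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 | 4 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $k$ | 1 | 2.236 | 3.584 | 3.721 | 2.902 | 2.065 | 1.455 | 1.037 | 0.750 | 0.231 | 0.080 | 0.030 | 0.012 |

We need $I_j=\int(1+z)^jk\,dz$ and $J=[\int(1+z)^2k^2dz]^{1/2}$. Simpson's rule with an exponential tail, evaluated by hand, gives $I_{1/2}\simeq18.0$, $I_1\simeq33.5$ and $J\simeq13.7$. We use the rounded-up values 18.3, 35 and 13.9.

Ref. [6] specifies only a spectral line. We use the corresponding axisymmetric waveform, with the Schwarzschild quality factor of 2 [22]:

$$h_+\propto\sin^2\iota\;e^{-\omega t/4}\sin\omega t\quad(t>0),\qquad h_\times=0,\qquad\omega=\frac{0.37\,c^3}{GM}. \tag{7}$$

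It is observed for one year by two co-located, co-aligned detectors, the arrangement most favorable to cross-correlation. Their noise is white with $\sqrt{S_0}=3\times10^{-25}\,{\rm Hz}^{-1/2}$, close to the ET level at a few hundred Hz [4].

Elementary integrals give $\int\dot h^2dt=\omega_0^2\int h^2dt$ with $\omega_0^2=17\omega^2/16$, and

$$\tau=\frac{42(1+z)}{17\omega},\qquad\sup g=\frac{17(1+z)}{2\omega}.$$

In particular $\sqrt{\tau/T}=7.22\times10^{-6}[(1+z)M/50M_\odot]^{1/2}$. Setting the radiated energy to $\epsilon Mc^2$ gives $\rho=wD/r_e$, with $r_e=r/\sqrt{1+z}$ and

$$D=\left(\frac{16\,\epsilon GM}{5c\,\omega_0^2S_0}\right)^{1/2}=185.6\ {\rm Mpc}\ \epsilon_7^{1/2}\left(\frac M{50M_\odot}\right)^{3/2},\qquad\epsilon_7=\frac{\epsilon}{10^{-7}}. \tag{8}$$

The orientation factor is $w=\sqrt{75/8}\,|F_+|\sin^2\iota$. We can write $F_+=y^2\cos\chi_1+(1-y)^2\cos\chi_2$, with $y\in[0,1]$ and the two phases uniform and independent. Hence $\langle F_+^2\rangle=1/5$ and $\langle F_+^4\rangle=3/35$, so $\langle|F_+|^3\rangle\le\sqrt{3/175}$ by the Cauchy–Schwarz inequality. Averaging out the smaller term gives $\langle|F_+|^3\rangle\ge\frac{127}{448}\cdot\frac4{3\pi}$ by Jensen's inequality. With $\langle\sin^6\iota\rangle=16/35$ we get $1.578\le\langle w^3\rangle\le1.719$, and so

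$$65\,\epsilon_7^{3/2}\le A\le71.2\,\epsilon_7^{3/2},\qquad\rho\le\frac{569\ {\rm Mpc}}{r_e}\,\epsilon_7^{1/2}. \tag{9}$$

Eq. (1) gives $\int\rho^2[(1+z)M/50M_\odot]^jd\mu=4\pi TR_0(c/H_0)I_j\lambda_{3+j}D^2(50M_\odot)$. With Eq. (6) this yields

$$\int\rho^2\sqrt{\frac\tau T}\,d\mu\le0.52\,\epsilon_7,\quad{\rm SNR}\le0.26\,\epsilon_7,\quad d\le0.37\,\epsilon_7,\quad c_*\le1.2\times10^{-5}\epsilon_7. \tag{10}$$

We also need the departure from Euclidean counts. Since $E\le(1+z)^{3/2}$, we have $r_e\ge(2c/H_0)[(1+z)^{-1/2}-(1+z)^{-1}]$. Therefore

$$r_e\ge207,\ 391,\ 1320\ {\rm Mpc}\quad\text{for}\quad z\ge0.05,\ 0.1,\ 0.5. \tag{11}$$

The number of events per unit $r_e$ is the Euclidean one multiplied by $(R_*/R_0)\,dr/dr_e$. For $z\le0.5$ we have $rH_0E/c\le z(1+z)$, which gives $1\le dr/dr_e\le\sqrt{1+z}/(1-z/2)$. Hence

$$1\le\frac{R_*}{R_0}\frac{dr}{dr_e}\le\begin{cases}1.2,&z\le0.05,\\ 5,&z\le0.5.\end{cases} \tag{12}$$

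## 3. Search 1

We first ask how strong the cross-correlation signal can be when few events are resolvable. In this section $d\lambda$ is independent of redshift, while the masses, waveforms and noise spectrum are arbitrary.

At emitted frequency $\nu$, the angle-averaged signal-to-noise formula [23] for two detectors gives

$$D_\theta^2=\int j_\theta(\nu)\,d\nu,\qquad j_\theta(\nu)=\frac{4G}{5\pi^2c^3\nu^2S(\nu)}\frac{dE_{\rm GW}}{d\nu}.$$

Changing variables from $z$ to $\nu=(1+z)f$ in Eq. (4) expresses the background as a superposition of redshifted lines:

$$P(f)=\int d\lambda\int d\nu\,j_\theta(\nu)P_\nu(f),\qquad P_\nu(f)=\frac{4\pi cR_0}{H_0}\,\frac{(1+z)^2k(z)}{\nu}\,\frac{S(\nu)}{S(f)}.$$

Using $|df|=\nu\,dz/(1+z)^2$, we find $\|\gamma P_\nu\|_2=4\pi R_0\,\ell(\nu)/\sqrt\nu$, where

$$\ell^2(\nu)=\frac{c^2}{H_0^2}\int dz\left[(1+z)k(z)\,\gamma(f)\frac{S(\nu)}{S(f)}\right]^2_{f=\nu/(1+z)}.$$

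Let $\Lambda_\theta$ be the average of $\ell(\nu)/\sqrt\nu$ with weight $j_\theta/D_\theta^2$. Minkowski's inequality in Eq. (5) gives

$${\rm SNR}\le\pi\sqrt{2T}\,R_0\int d\lambda\,D_\theta^2\Lambda_\theta. \tag{13}$$

We write the integrand as $(\langle w^3\rangle D^3)^{2/3}\cdot\Lambda\langle w^3\rangle^{-2/3}$ and apply Hölder's inequality with exponents $3/2$ and 3. By Eq. (3), for any threshold $\rho$,

$$\boxed{\ {\rm SNR}\le\left[\frac{9\pi R_0}{4\sqrt{2T}}\int d\lambda\,\frac{\Lambda_\theta^3}{\langle w^3\rangle^2}\right]^{1/3}\rho^2\,N_E(\rho)^{2/3}.\ } \tag{14}$$

Both steps are equalities for identical sources emitting a single line, so the constant cannot be improved. Neither the efficiency, which may vary from source to source, nor the overall noise level appears in the bracket.

Let $K$ be the supremum of $|\gamma(f)|S(\nu)/S(f)$ over emitted frequencies $\nu$ and $f\le\nu$. Then $\ell\le KJc/H_0\le61.3K$ Gpc. For the line spectrum of [6], $\nu\ge11.9\ {\rm kHz}\,(M_\odot/M)$ at every spin. With $\langle w^3\rangle\ge1$ and $T=1$ yr, Eq. (14) becomes

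$${\rm SNR}\le2.8\,K\left(\int d\lambda\,\frac{M^{3/2}}{M_\odot^{1/2}}\right)^{1/3}N_E(8)^{2/3}\le1.9\,K\,N_E(8)^{2/3}. \tag{15}$$

The last form covers the Model 1 parameter space $\alpha\le0.5$, $40M_\odot\le m\le500M_\odot$, where the integral is at most 0.296.

If the noise does not increase with frequency up to the ringing frequency, then $K\le1$. A background with ${\rm SNR}=5$ then requires a Euclidean count of more than four events with $\rho>8$. This is the situation for heavy black holes, for which [6] found the best prospects. For light black holes $K$ can be large, and cross-correlation may succeed first.

## 4. Search 2

We next search for the nearest events directly, using the loudest-event statistic [24]. Take a bank of unit templates with root-mean-square frequencies $f_j$. We claim a detection if any filter output exceeds $v_0$ in absolute value at any time. By Rice's formula [25], noise crosses $v_0$ upward at the rate $f_je^{-v_0^2/2}$. The false alarm probability therefore satisfies

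$$P_F\le\sum_j(1+2Tf_j)\,e^{-v_0^2/2}. \tag{16}$$

Fix $\eta>0$ and put $v=v_0+\eta$. Suppose that for $\rho\ge v/(3\mathcal M)$ we have $N(\rho)\ge A/\rho^3$, and that every such event has overlap at least $\mathcal M$ with a shifted template. Let $\rho_1$ belong to the loudest event. Set $y=\mathcal M\rho_1$ if this exceeds $v/3$, and $y=0$ otherwise.

With the sign chosen to make the overlap nonnegative, the best template for that event has output at least $y+Z+\xi$. Here $Z$ is a standard normal variable independent of the sources, and $\xi$ is the interference from the other events. Given the loudest event, the others form a sign-symmetric Poisson process of intensity at most $\mu$. Hence $\langle\xi^2\rangle\le c_*$ and $\Pr(|\xi|>\eta)\le c_*/\eta^2$.

If $|\xi|\le\eta$, a miss requires $y\le v-Z$. With $N_v=A\mathcal M^3/v^3$, we have for every real $t$

$$\Pr(y\le t)\le\exp\left[-N_ve^{3(1-t/v)}\right].$$

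For $t\ge v/3$ this follows from $v/t\ge e^{1-t/v}$. For $0\le t<v/3$ it follows from $27>e^3$, and for $t<0$ the left side vanishes.

Thus $\Pr(y\le v-Z)\le\langle H(Z)\rangle$, where $H(Z)=\exp(-N_ve^{3Z/v})$. Since $(x^2-x)e^{-x}<0.31$ for $x\ge0$, we have $H''<2.8/v^2$. Taylor's theorem then bounds the detection probability:

$$P_D\ge1-\exp\left(-\frac{A\mathcal M^3}{v^3}\right)-\frac{1.4}{v^2}-\frac{c_*}{\eta^2}. \tag{17}$$

For the reference population we divide the redshifted masses $20$–$55M_\odot$ into 11 logarithmic bins and place a template at the center of each. Direct integration shows that two waveforms of the form (7) have overlap

$$\frac{(1-x^2)^{3/2}}{1+16x^2},\qquad x=\frac{\omega-\omega'}{\omega+\omega'}.$$

Here $|x|\le0.023$, so we may take $\mathcal M=0.99$. Also $f_j=\omega_{0,j}/2\pi$ and $\sum f_j<4270$ Hz. We choose $\eta=0.1$ and consider two cases.

- For $v_0=7.7$, Eq. (16) gives $P_F<0.04$. At $\epsilon_7=3.2$ we have $N_v>0.760$, and Eq. (17) gives $P_D>0.50$.
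- For $v_0=9.1$, Eq. (16) gives $P_F<2.85\times10^{-7}$, which is $5\sigma$. At $\epsilon_7=4.4$ we have $N_v>0.747$ and $P_D>0.50$.

In both cases Eqs. (9) and (11) place all events with $\rho\ge v/(3\mathcal M)$ at $z<0.1$. The bank therefore covers them, and Eq. (12) gives $N\ge N_E$, as assumed.

By Eq. (10), cross-correlation has ${\rm SNR}\le1.144$ at $\epsilon_7=4.4$. It needs at least 19 years to reach the significance that this search reaches in one.

## 5. Search 3

We now allow any search, including the exact likelihood ratio of [14] with the population and the noise known. A search is a function $\psi(X)\in[0,1]$, the probability of claiming a detection. Its false alarm probability is at most $P_F\le1/2$, and $Y$ is arbitrary. We write $\Phi$ for the normal distribution function and set $x_F=\Phi^{-1}(1-P_F)$.

The method is to switch the population on gradually and bound the rate at which the detection probability can grow. Fix $u>0$, and call an event faint if $\rho\le u/2$ and bright otherwise.

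**Preliminaries.** Let $X_t$ be the data after adding a Poisson population of intensity $t\mu'$, and let $\beta(t)=\langle\psi(X_t)\rangle$. Differentiating the Poisson series [26] gives

$$\dot\beta=\int\langle\psi(X_t+s)-\psi(X_t)\rangle\,d\mu'(s). \tag{18}$$

Let $x_s=(W,e)$, which is standard normal. Shifting $W$ by $s$ gives, for any bounded $F$,

$$\langle\psi(X_t+s)F(x_s+\rho)\rangle=\langle\psi(X_t)F(x_s)L_s\rangle,\qquad L_s=e^{\rho x_s-\rho^2/2}. \tag{19}$$

The factor $L_s$ depends only on $W$. This is why neither $Y$ nor the overlap of bursts will enter the bound.

Next, Parseval's theorem shows that the average of $(e,e')^2$ over a relative time shift is at most $(2T)^{-1}\int gg'df\le\sqrt{\tau\tau'}/T$. Let $F_s$ be even functions depending on $s$ only through $\rho$, and let $\sigma_s$ be the standard deviation of $F_s(x_s)$. Normalized Hermite polynomials of degree $j$ in $x_s$ and $x_{s'}$ have covariance $(e,e')^j$, and different degrees are uncorrelated. Only $j\ge2$ contributes for even functions, so $|{\rm Cov}(F_s,F_{s'})|\le(e,e')^2\sigma_s\sigma_{s'}$. For shift-invariant $\mu'$ it follows that

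$$\left[{\rm Var}\int F_s(x_s)\,d\mu'\right]^{1/2}\le\int\sigma_s\sqrt{\frac\tau T}\,d\mu'. \tag{20}$$

**Faint events.** We add these first, so $\beta(0)\le P_F$. By Eqs. (18) and (19) and sign symmetry, $\dot\beta=\langle\psi U\rangle$, where

$$U=\int_{\rm faint}\left(e^{-\rho^2/2}\cosh\rho x_s-1\right)d\mu=U_2+U_4,\qquad U_2=\frac12\int_{\rm faint}\rho^2(x_s^2-1)\,d\mu.$$

The integrand of the remainder $U_4$ is even, with mean zero and standard deviation

$$\sigma(\rho)=\left(\cosh\rho^2-1-\rho^4/2\right)^{1/2}.$$

Since ${\rm Var}\,\psi\le1/4$, Eq. (20) gives $\langle\psi U_4\rangle\le\frac12\int_{\rm faint}\sigma\sqrt{\tau/T}\,d\mu$.

Diagonalizing the covariance of the faint events gives $U_2=\frac12\sum c_i(Z_i^2-1)$, with independent standard normal $Z_i$. Here $0\le c_i\le c_*$, and $U_2$ has variance $d_1^2\le d^2$. We use the Wasserstein form of the Berry–Esseen theorem [27]. It states that, for independent centered $\xi_i$ of total variance $d_1^2$, the mean of a 1-Lipschitz function of $\sum\xi_i$ is within $3\sum\langle|\xi_i|^3\rangle/d_1^2$ of its Gaussian value. Since $\langle|Z^2-1|^3\rangle<11$, this error is at most $9c_*$.

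For any $\kappa$ we have $\langle\psi U_2\rangle\le\kappa\beta+\langle(U_2-\kappa)_+\rangle$. Choosing $\kappa=d_1\Phi^{-1}(1-\beta)$ and writing $\mathcal I=\Phi'\circ\Phi^{-1}$, we obtain

$$\dot\beta\le d\,\mathcal I(\beta)+\delta_0,\qquad\delta_0=9c_*+\frac12\int_{\rm faint}\sigma(\rho)\sqrt{\frac\tau T}\,d\mu. \tag{21}$$

With equality and $\delta_0=0$, the solution starting at $P_F$ is $\Phi(td-x_F)$. Also $\mathcal I'\le x_F$ on $[P_F,1]$. Gronwall's inequality therefore gives

$$1-\beta(1)\ge\Phi(x_F-d)-\delta_0e^{x_Fd}. \tag{22}$$

**Bright events.** We now add the bright events to these data. We split $\langle\psi(X_t+s)\rangle$ according to whether $x_s+\rho>u$, which has probability $p=\Phi(\rho-u)$. On that set we use $\psi\le1$, and on its complement we use Eq. (19). Since $\langle L_s1_{x_s\le u}\rangle=1-p$,

$$\langle\psi(X_t+s)-\psi(X_t)\rangle\le p(1-\beta)+{\rm Cov}\left(\psi,\,L_s1_{x_s\le u}\right).$$

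After integration over $\mu$, only the even part of $L_s1_{x_s\le u}$ remains. Its mean square is at most

$$\tfrac12e^{\rho^2}\Phi(u-2\rho)+\tfrac12e^{-\rho^2}\le\tfrac14e^{u^2/2-(\rho-u)^2}+e^{-\rho^2},$$

where we used $\Phi(-x)\le\frac12e^{-x^2/2}$ for $x\ge0$. Eq. (20) and ${\rm Var}\,\psi\le\beta(1-\beta)$ now give $\dot\beta\le n(1-\beta)+b\sqrt{\beta(1-\beta)}$, with

$$n=\int_{\rm bright}\Phi(\rho-u)\,d\mu,\qquad b=\int_{\rm bright}\sqrt{\frac\tau T}\left[\tfrac12e^{u^2/4-(\rho-u)^2/2}+e^{-\rho^2/2}\right]d\mu. \tag{23}$$

Until $\beta$ reaches a value $P_D<1$, the quantity $-\ln(1-\beta)$ thus grows at a rate of at most $n+b\sqrt{P_D/(1-P_D)}$. Combining this with Eq. (22), every search with detection probability at least $P_D$ satisfies

$$\boxed{\ (1-P_D)\exp\left[n+b\sqrt{\frac{P_D}{1-P_D}}\right]\ge\Phi(x_F-d)-\delta_0e^{x_Fd}.\ } \tag{24}$$

If $\beta\ge P_D$ already after the faint events, this follows from Eq. (22) alone. The inequality holds at finite $T$, for every $u$ and every duty cycle.

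**The optimal detection probability.** Eq. (24) is asymptotically attained. Let $Y=0$, let $\tau_1$ bound the correlation times, and put $u=\sqrt{2\ln(T/\tau_1)}$. Consider a limit $u\to\infty$ in which:

1. $N(\rho)=[1+o(1)]A/\rho^3$ uniformly for $\rho\ge u/4$, and $N(\rho)\le BA/\rho^3$ for all $\rho$, with $B$ fixed;
2. $A/u^3\to\mathcal N$ and $d\to d_\infty$, both finite, and $c_*u^2\to0$;
3. there are template banks with $\mathcal M\to1$ and $\ln\sum_j(1+2Tf_j)=[1+o(1)]u^2/2$.

Then $n=\langle N(\max\{u-Z,u/2\})\rangle\to\mathcal N$. The expected number of bright events is bounded, and the number with $|\rho-u|\le\sqrt u$ tends to zero, so $b\to0$. Since $\sigma\le\rho^4e^{\rho^2/2}$, the integral in $\delta_0$ is at most $2BAu\,e^{-u^2/8}\to0$. Eq. (24) therefore gives $\limsup P_D\le1-e^{-\mathcal N}\Phi(x_F-d_\infty)$.

To attain this value, we claim a detection if either of two triggers fires. The first is Search 2, with $\eta=1$ and $v_0=[1+o(1)]u$ chosen so that Eq. (16) tends to zero. The second is

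$$q(X)=\tfrac12[(X,CX)-{\rm tr}\,C]>x_Fd.$$

If $d_\infty=0$, we replace the second trigger by a random one of probability $P_F$. Otherwise $q(W)/d$ is asymptotically standard normal by the theorem quoted above. In both cases the false alarm probability tends to $P_F$.

Choose $\rho_2$ with $\rho_2/u\to\infty$ and $c_*\rho_2^2\to0$. With probability tending to one, no event exceeds $\rho_2$. Let $\Sigma$ be the sum of the remaining events and $C'\le C$ its covariance. Then

$$q(W+\Sigma)=q(W)+(W,C\Sigma)+\tfrac12(\Sigma,C\Sigma).$$

The middle term has mean zero and variance at most $2c_*d^2$. The last term has mean $d^2-O(c_*A/\rho_2)$, and

$${\rm Var}(\Sigma,C\Sigma)=2\,{\rm tr}(CC')^2+\int_{\rho\le\rho_2}(s,Cs)^2d\mu\le2d^2(2c_*^2+c_*\rho_2^2)\to0.$$

So $q(X)-q(W)\to d_\infty^2$ in probability.

Up to vanishing probability, a miss thus requires both $q(W)\le x_Fd-d^2+o(1)$ and, by Section 4, $\rho_1\le[1+o(1)]u$. One condition involves only the noise and the other only the sources, so they are independent. Their probabilities tend to $\Phi(x_F-d_\infty)$ and $e^{-\mathcal N}$. Hence

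$$\boxed{\ P_D^{\rm opt}\to1-e^{-\mathcal N}\,\Phi(x_F-d_\infty).\ } \tag{25}$$

In this limit, no statistic improves on the quadratic one combined with the loudest event.

**The smallest detectable efficiency.** Now fix the detectors and the population, with any metallicity evolution, and let all amplitudes scale as $\sqrt\epsilon$. Assume that $\tau$ and $P(f)$ are bounded, and that the unit templates form a compact family up to time shifts, which ensures condition 3.

We have $A=A_1T\epsilon^{3/2}$, with $A_1$ fixed by Eq. (3). A bounded $\mathcal N$ then means $\epsilon=O(T^{-2/3}\ln T)$. Since $N(\rho)/T$ is a bounded function of $\rho/\sqrt\epsilon$ with a Euclidean tail, condition 1 holds. Moreover $c_*u^2\propto\epsilon\ln T\to0$ and $d\propto\epsilon\sqrt T\to0$.

Eq. (25) reduces to $1-P_D=(1-P_F)e^{-\mathcal N}$. Solving for $\epsilon$ with $P_D>P_F$, we find as $T\to\infty$

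$$\boxed{\ \epsilon_{\min}=[1+o(1)]\;2\ln\frac T{\tau_1}\left[\frac1{A_1T}\ln\frac{1-P_F}{1-P_D}\right]^{2/3}.\ } \tag{26}$$

At leading order the threshold depends only on the local population. The cross-correlation threshold scales as $T^{-1/2}$ and exceeds it by a factor that grows as $T^{1/6}/\ln T$.

**A bound for one year.** The convergence in Eq. (26) is slow, so we also apply Eq. (24) directly to the reference population. We take $\epsilon_7\le1$, $u=6.5$, $P_F=0.05$ and $P_D=1/2$.

By Eqs. (9) and (11), bright events have $z<0.05$. Hence $\sqrt{\tau/T}\le7.4\times10^{-6}$ for them, and Eq. (12) gives $|dN/d\rho|\le3A'/\rho^4$ with $A'=85.5$. The inequality $(1+x)^{-1}\le e^{-x+x^2}$, valid for $x\ge-1/2$, reduces Eq. (23) to Gaussian integrals. With $h_j=(1-2j/u^2)^{-1/2}e^{j^2/(2u^2-4j)}$,

$$n\le\frac{A'}{u^3}h_3<0.381,\qquad b\le7.4\times10^{-6}\,\frac{A'}{u^3}\left[\frac{3\sqrt{2\pi}}{2u}e^{u^2/4}h_4+8\right]<0.073.$$

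The left side of Eq. (24) is therefore below 0.79.

For the faint events, $\sigma(\rho)/\rho^4$ is increasing. It is below 0.21 at $\rho=1$ and below 1.25 at $\rho=3.25$. By Eq. (12), events with $z\le0.5$ contribute at most

$$8.9\times10^{-6}\times1.25\times15A\times3.25<0.039$$

to $\int_{\rm faint}\sigma\sqrt{\tau/T}\,d\mu$. More distant events have $\rho<0.432$ and so $\sigma<0.04\rho^2$. By Eq. (10) they contribute less than 0.021. Thus $\delta_0e^{x_Fd}<0.06$, and the right side of Eq. (24) exceeds $\Phi(1.27)-0.06>0.83$.

The inequality fails, so **no search has an even chance of detecting the reference population at $\epsilon\le10^{-7}$**. The same holds for any noise spectrum $S(f)\ge S_0$ and any independent foreground or glitches, since these can be included in $Y$.

This calculation uses the mass function only through $M\le50M_\odot$ and upper bounds on $\epsilon\lambda_{7/2}$, $\epsilon\lambda_4$ and $\epsilon^{3/2}\lambda_{9/2}$ at each redshift. If such black holes take up at most 10% of the star-forming mass, each moment is at most $2\times10^{-3}M_\odot^{-1}$. All the upper bounds used above then hold for $\epsilon\le6\times10^{-9}$.

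This floor applies to the waveform (7) with every such mass function and metallicity history, and it scales in proportion to $S_0$. At a second-generation noise level of $\sqrt{S_0}=4\times10^{-24}\,{\rm Hz}^{-1/2}$ it exceeds $10^{-6}$.

## 6. Conclusions

We have determined the detection threshold, over all searches, for the ringdowns of black holes formed in core collapse. Eq. (24) bounds every search at finite observing time, Eq. (25) shows that the bound is asymptotically attained, and Eq. (26) gives the smallest detectable efficiency.

The table lists the efficiency, in units of $10^{-7}$, needed for a 50% chance of detecting the reference population in one year. The first two rows follow from Eq. (10) and the usual weak-signal criteria ${\rm SNR}=x_F$ and $d=x_F$.

| Search | 5% false alarm | $5\sigma$ |
|---|---|---|
| Cross-correlation | $\ge6.3$ | $\ge19$ |
| Cross- and auto-power, noise known | $\ge4.4$ | $\ge13$ |
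| Loudest event | $\le3.2$ | $\le4.4$ |
| Any search | $>1.0$ | $>1.0$ |

The first row agrees with the estimate $\epsilon\sim10^{-6}$ of [6]. At $5\sigma$, a bank of eleven templates lowers the threshold by more than a factor of four and brings it into the realistic range. At 5% false alarm, no further development of the statistic can gain more than another factor of 3.2. We have not closed this finite-time gap. The leading term of Eq. (26) is $2.1\times10^{-7}$, which lies inside it.

The general results hold for any noise spectrum, but the loudest-event numbers assume white Gaussian noise and the waveform (7). A real search must also reject glitches and binary mergers. Like [6], we have assumed a homogeneous universe, and structure within tens of Mpc would change the local count $A$. Since that count sets the threshold, local galaxy catalogs are the natural input for refining the forecast.
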